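# Reachability characterizes bisimilarity of continuous-time Markov processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a Hennessy–Milner theorem for Markov processes with continuous time and continuous state space, including all Feller–Dynkin processes. If the atomic propositions are Boolean combinations of closed sets, two states are bisimilar exactly when they satisfy the same formulas of a countable logic whose only modality is time-bounded reachability. Bisimilar states can be coupled so that they remain bisimilar at all times. With countable conjunctions, the theorem extends to all $\mathbf\Delta^0_2$ propositions, and we prove that this is the exact boundary. For continuous observations, bisimilarity also coincides with behavioural equivalence of graded coalgebras and with distance zero in both pseudometrics of Chen, Clerc and Panangaden.

## 1. Introduction

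### 1.1 The problem and previous results

A Hennessy–Milner theorem says that two states are bisimilar exactly when they satisfy the same modal formulas. Such theorems are known for probabilistic systems that move in steps. They are due to Larsen and Skou [LS] for discrete systems, to Desharnais, Edalat and Panangaden [DEP] for analytic state spaces, and to Desharnais and Panangaden [DP] for continuous-time jump processes.

A diffusion has no next step, and comparing its transition kernels $P_t$ is not enough. For Brownian motion with the origin labelled, all nonzero states look alike at every fixed time, although their hitting times of the origin have different laws. Chen, Clerc and Panangaden [CCP19, CCP23] therefore defined bisimulation using whole trajectories. The closest results to a logical characterization are the following.

- Di Lavore, Forster and Román [DFR] model Feller–Dynkin processes as graded coalgebras and show that bisimilarity implies coalgebraic behavioural equivalence. They characterize the latter by a logic when the kernels are finitely supported, which excludes Brownian motion.
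- For a continuous real observation, Chen, Clerc and Panangaden [CCP24, CCP25] construct one pseudometric from kernels and another from trajectories. They characterize each by a real-valued logic and prove an inequality between them. The abstract of [CCP24] suggests that the two yield different behavioural equivalences.

I know of no previous logical characterization of trajectory bisimilarity for diffusions, or for Feller–Dynkin processes in general.

### 1.2 Definitions

A *process* is a Borel right process with càdlàg paths in a Polish space $E$. Thus $x\mapsto\mathbb P^x$ is a Borel kernel to the càdlàg path space $\Omega$, $\mathbb P^x(X_0=x)=1$, and the strong Markov property holds for the usual augmented filtration. The process carries countably many Borel *labels* $A\subseteq E$.

Feller–Dynkin processes are included by adding the cemetery $\partial$ as a state and $\{\partial\}$ as a label. Two processes are compared in their disjoint union.

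Let $R$ be an equivalence relation on $E$. A set of states is *$R$-closed* if it is a union of classes. A set $B$ of paths is *$R$-closed* if $\omega\in B$ and $\omega_t\,R\,\omega'_t$ for all $t$ imply $\omega'\in B$.

**Definition** (after [CCP19]). $R$ is a *bisimulation* if the labels are $R$-closed and $xRy$ implies $\mathbb P^x(B)=\mathbb P^y(B)$ for every $R$-closed event $B$. Write $x\sim y$ if some bisimulation relates $x$ and $y$.

Here an *event* belongs to the usual completion $\mathcal F$ of $\mathcal F^0=\sigma(X_t:t\ge0)$. The definition in [CCP19] is written with $\mathcal F^0$, but the hitting events that motivate it need not lie in $\mathcal F^0$. Section 8 proves that the two conventions agree for large classes of examples. It also proves that, without completion, bisimilarity can fail to preserve the probability of reaching a label.

Put
$$T_C=\inf\{t>0:X_t\in C\},\qquad u_C(x)=\mathbb E^x[e^{-T_C}].$$
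The *reachability logic* has formulas
$$\varphi::=\top\mid A\mid\neg\varphi\mid\varphi\wedge\varphi\mid\Diamond^t_p\varphi\qquad(t,p\in\mathbb Q_{\ge0}).$$
Identifying each formula with its truth set, we define
$$x\models\Diamond^t_p\varphi\iff\mathbb P^x(T_\varphi\le t)\ge p.$$
The *discounted reachability logic* uses instead the modality $\Diamond_p\varphi$, with truth set $\{u_\varphi\ge p\}$. The *infinitary* version of either logic also allows countable conjunctions. All truth sets are nearly Borel (see Section 2), so the semantics is well defined.

A set is *constructible* if it is a finite Boolean combination of closed sets. Open, closed and semialgebraic sets are examples. A set is $\mathbf\Delta^0_2$ if it is both $F_\sigma$ and $G_\delta$.

### 1.3 New results

**Theorem A.** *Suppose that all labels are $\mathbf\Delta^0_2$, and fix either of the two logics. The following are equivalent.*

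1. *$x\sim y$.*
2. *$x$ and $y$ satisfy the same infinitary formulas.*
3. *$xRy$ for some equivalence relation $R$ such that the labels are $R$-closed and $u_C$ is constant on $R$-classes for every $R$-closed nearly Borel set $C$.*
4. *There is a coupling $(X,Y)$ of $\mathbb P^x$ and $\mathbb P^y$ under which, almost surely, $X_t\sim Y_t$ for all $t\ge0$.*

*Countably many formulas suffice in (2). If the labels are constructible, the finitary formulas suffice.*

Condition (3) is the Larsen–Skou definition of bisimulation, with the one-step transition probability replaced by $u_C$.

**Theorem B (the exact boundary).** *For a Borel subset $A$ of a Polish space $E$, the following are equivalent.*

1. *$A$ is $\mathbf\Delta^0_2$.*
2. *For every process on $E$ with sole label $A$, infinitary reachability logic characterizes bisimilarity.*
3. *For every such process, there are countably many universally measurable sets such that two states are bisimilar exactly when they belong to the same ones.*

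Thus no countable measurable logic, whatever its modalities, works beyond $\mathbf\Delta^0_2$. Sánchez Terraf [ST] obtained an obstruction of this kind for nondeterministic systems in discrete time.

Call the labels *thick* if their σ-algebra is generated by countably many functions, each of one of these forms:

- a bounded Borel function $f$ such that $f(X_t)$ is almost surely càdlàg;
- the indicator of a closed set $F$ such that $\mathbb P^x(T_{\operatorname{int}F}=0)=1$ for all $x\in F$.

This covers continuous observations, represented by the labels $\{\mathrm{obs}\ge q\}$ for rational $q$, and the label $\{\partial\}$. For Brownian motion it covers closed regions satisfying an interior cone condition.

A *temporal equivalence* [CCP23] is an equivalence relation $R$ such that the labels are $R$-closed and $xRy$ implies $P_t(x,C)=P_t(y,C)$ for all $t$ and all $R$-closed Borel sets $C$.

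**Theorem C.** *For thick labels, the following are equivalent.*

1. *$x\sim y$.*
2. *Some temporal equivalence relates $x$ and $y$.*
3. *$x$ and $y$ are behaviourally equivalent in the graded coalgebra of [DFR].*
4. *$x$ and $y$ satisfy the same formulas built from $\top$, labels, $\wedge$, and the modalities "$P_t(\cdot,\varphi)\ge p$" with $t,p$ rational.*

For thick labels, this supplies the converse missing from [DFR] and removes their finite-support assumption. The Brownian example above shows that some hypothesis is necessary.

**Corollary D.** *For a diffusion with a continuous observation, each of the two pseudometrics of [CCP24, CCP25] vanishes exactly on bisimilar pairs.*

### 1.4 Method and credit

Blumenthal, Getoor and McKean [BGM], Glover [Gl] and Fitzsimmons [Fi] showed that hitting data determine a Markov process up to a time change. Their theorems compare processes already known to be Markov. Our difficulty is that the quotient by logical equivalence is not known to be Markov, and its paths need not be right-continuous.

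The key step, Lemma 4, approximates stopping distributions using only hitting probabilities of definable sets. It is a finite counterpart of the representation of potentials as expected suprema [FK]. From it we recover both the resolvent and the law of instantaneous visits, which the resolvent cannot see. Kac's moment method turns these data into a coupling. A Hausdorff derivative argument then shows that nothing else is observable.

Reachability probabilities were proposed as a basis for abstracting stochastic hybrid systems in [BLB].

## 2. Preliminaries

Write $b\Lambda$ for the bounded $\Lambda$-measurable functions, $\theta_t$ for the shift, and $\tau_C=\inf\{t\ge0:X_t\in C\}$. Define
$$U^\alpha f(x)=\mathbb E^x\!\int_0^\infty e^{-\alpha t}f(X_t)\,dt,\qquad U=U^1,$$
$$H_Cf(x)=\mathbb E^x[e^{-\tau_C}f(X_{\tau_C})],\qquad G_Cf(x)=\mathbb E^x[e^{-T_C}f(X_{T_C})].$$
Terms at an infinite time are zero. Set
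$$h_C=H_C1=\max(1_C,u_C),\qquad C^r=\{u_C=1\}.$$
Call $f$ *path-càdlàg* if $t\mapsto f(X_t)$ is almost surely càdlàg from every starting state.

A set $C$ is *nearly Borel* if, for each initial law, there are Borel sets $C_1\subseteq C\subseteq C_2$ such that the process almost surely never visits $C_2\setminus C_1$. We use the following standard facts about Borel right processes [BG, Ge].

- **(P1)** Nearly Borel sets form a σ-algebra of universally measurable sets. Their times $T_C$ and $\tau_C$ are stopping times.
- **(P2)** Let $\alpha>0$, let $C$ be nearly Borel, and let $f\ge0$ be bounded and nearly Borel. Then $\mathbb E^{\cdot}[e^{-\alpha T_C}]$ and $U^\alpha f$ are $\alpha$-excessive. Bounded $\alpha$-excessive functions are nearly Borel and path-càdlàg.
- **(P3)** For a stopping time $T$, almost surely on $\{T<\infty\}$, we have $X_T\in C^r$ exactly when the path visits $C$ at times strictly decreasing to $T$. This is Blumenthal's zero–one law combined with the strong Markov property.

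The moments of $e^{-T_C}$ are among the functions in (P2). Hence
$$x\longmapsto\operatorname{Law}_x(e^{-T_C})\quad\text{is nearly Borel and weakly right-continuous along paths.}\tag{1}$$
In particular, all formulas have nearly Borel truth sets.

We also use an immediate **coupling criterion**. Suppose the labels are $R$-closed and every pair $xRy$ has a coupling with $X_t\,R\,Y_t$ for all $t$ almost surely. Then $R$ is a bisimulation, because $1_B(X)=1_B(Y)$ almost surely for every $R$-closed event $B$.

Call a nearly Borel set $D$ *sparse* if $u_D\le c$ on $D$ for some $c\in(0,1)$. These are the totally thin sets of potential theory. Nearly Borel subsets of sparse sets are sparse.

**Lemma 1.** *Let $D$ be sparse with constant $c$. Put $T_1=T_D$ and $T_{k+1}=T_k+T_D\circ\theta_{T_k}$. Almost surely, the finite $T_k$ list the positive times of visits to $D$ in strictly increasing order. Moreover, $\mathbb E^x e^{-T_k}\le c^{k-1}$.*

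*Proof.* If $x\in D^r$, right-continuity of $u_D(X_t)$ at $0$ gives $u_D(x)\le c$, a contradiction. So $D^r$ is empty. By (P3), visits do not accumulate from the right at a stopping time. Thus $T_1>0$, and each finite $T_k$ is a visit with $T_{k+1}>T_k$. The strong Markov property gives the bound. The bound implies $T_k\to\infty$, so no visit is omitted. ∎

## 3. A coupling lemma

**Lemma 2.** *Let $\Lambda$ be a σ-algebra of nearly Borel sets. Let $\mathcal H\subseteq b\Lambda$ be a countable family of $[0,1]$-valued functions, and let $\mathcal D\subseteq\Lambda$ be a countable family of sparse sets closed under intersection. Suppose that $U$ and all $G_D$, $D\in\mathcal D$, preserve $b\Lambda$.*

*If $\Lambda$ does not separate $x$ from $y$, there is a coupling of $\mathbb P^x$ and $\mathbb P^y$ under which, almost surely:*

- *$f(X_t)=f(Y_t)$ for all $f\in\mathcal H$ and Lebesgue-almost all $t$;*
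- *$1_D(X_t)=1_D(Y_t)$ for all $D\in\mathcal D$ and all $t>0$.*

*Proof.* Consider random measures $\kappa$ on $(0,\infty)$ of two types: $f(X_t)\,dt$ for $f\in\mathcal H$, and the counting measure of visits to $D$ for $D\in\mathcal D$. Put
$$U^\alpha_\kappa g(z)=\mathbb E^z\!\int e^{-\alpha t}g(X_t)\,\kappa(dt).$$

*Step 1: these operators preserve $b\Lambda$ for $\alpha\ge1$.* The resolvent equation gives
$$U^\alpha=\sum_{k\ge0}(\beta-\alpha)^k(U^\beta)^{k+1}\qquad(0<\alpha<2\beta).$$
By iteration, every $U^\alpha$ preserves $b\Lambda$. For the two types of $\kappa$, the function $U^1_\kappa g$ is $U(fg)$ or $\sum_{k\ge1}G_D^kg$. The latter series converges uniformly by Lemma 1. Finally, the Markov property and Fubini's theorem give
$$U^\alpha_\kappa g=U^1_\kappa g-(\alpha-1)U^\alpha U^1_\kappa g.$$

*Step 2: mixed moments are $\Lambda$-measurable.* Let $Z_i=\int e^{-\alpha_it}\kappa_i(dt)$ for $1\le i\le n$, with positive integers $\alpha_i$. Put $\alpha=\sum_i\alpha_i$. Split the product integral according to its earliest time $t$ and the set $I$ of indices attaining that time:
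$$Z_1\cdots Z_n=\sum_{I\ne\varnothing}\int e^{-\alpha t}\Big(\prod_{j\notin I}Z_j\Big)\circ\theta_t\;\kappa_I(dt).$$
Here $\kappa_{\{i\}}=\kappa_i$. For $|I|\ge2$, the measure $\kappa_I$ is zero unless every $\kappa_i$, $i\in I$, counts visits to a set $D_i$. In that case it counts visits to $\bigcap_{i\in I}D_i$.

Apply the Markov property at fixed times for the first type of measure, and at the times of Lemma 1 for the second. This gives
$$\mathbb E^z[Z_1\cdots Z_n]=\sum_{I\ne\varnothing}U^\alpha_{\kappa_I}\Big(\mathbb E^{\cdot}\Big[\prod_{j\notin I}Z_j\Big]\Big)(z).$$
By induction on $n$, every mixed moment belongs to $b\Lambda$. It therefore has the same value at $x$ and $y$.

*Step 3: the coupling.* Variables $Z_i$ of the first type are bounded. For the second type, Lemma 1 gives
$$\mathbb E^zZ_i^n\le n!\sum_{1\le k_1\le\dots\le k_n}c^{k_n-1}=\frac{n!}{(1-c)^n}.$$
So each variable has an exponential moment, and mixed moments determine joint laws. Consequently the countable vector
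$$Z=\Big(\int e^{-mt}\kappa(dt)\Big)_{\kappa,\ m\ge1}$$
has the same law $\lambda$ under $\mathbb P^x$ and $\mathbb P^y$.

Choose a Borel version of $Z$ for $\mathbb P^x+\mathbb P^y$. Since $\Omega$ is standard Borel, we can form the coupling
$$\int\mathbb P^x(\cdot\mid Z=z)\otimes\mathbb P^y(\cdot\mid Z=z)\,\lambda(dz).$$
Under it, $Z(X)=Z(Y)$ almost surely. The finite measure $e^{-t}\kappa(dt)$ is determined by its integrals of the powers of $e^{-t}$. Thus every $\kappa$ agrees on the two paths. ∎

## 4. Recovering the dynamics from reachability

For a Boolean algebra $\mathcal B$ of sets, let $\mathcal A$ be the uniform closure of its simple functions. This is a vector lattice containing the constants. If $g\in\mathcal A$ and $a<b$, uniform approximation gives $B\in\mathcal B$ with
$$\{g\le a\}\subseteq B\subseteq\{g<b\}.\tag{2}$$

A *reachability algebra* is a countable Boolean algebra $\mathcal B$ of nearly Borel sets such that $u_C\in\mathcal A$ for every $C\in\mathcal B$. Then $h_C\in\mathcal A$ as well. Fix such an algebra throughout this section.

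**Lemma 3.** *Let $V$ be nearly Borel, and let $w$ be a finite linear combination of functions $h_C$ with $C\subseteq V$ nearly Borel. Let $f$ be bounded and nearly Borel. Assume that $V$ is sparse or that $f$ is path-càdlàg.*

*If $w\le f$ on $V$, then $w\le H_Vf$ everywhere. The same holds with both inequalities reversed.*

*Proof.* Put $T=\tau_V$. For $C\subseteq V$ we have $\tau_C=T+\tau_C\circ\theta_T$, so $H_Vh_C=h_C$. Hence $H_Vw=w$. It suffices to prove that $w(X_T)\le f(X_T)$ almost surely on $\{T<\infty\}$.

This is clear when $X_T\in V$, which holds almost surely if $V$ is sparse. When $X_T\notin V$, there are visits $t_n$ to $V$ strictly decreasing to $T$. Consider a set $C$ occurring in $w$.

- If visits to $C$ do not accumulate at $T$ from the right, then $h_C(X_{t_n})=u_C(X_{t_n})$ for large $n$.
- If they do, then $u_C(X_T)=1$ by (P3), and we have $u_C\le h_C\le1$.

In both cases, right-continuity of $u_C(X_t)$ gives
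$$h_C(X_{t_n})\to u_C(X_T)=h_C(X_T).$$
We may therefore pass to the limit in $w(X_{t_n})\le f(X_{t_n})$. Changing signs proves the reversed statement. ∎

Call $f$ *superharmonic* if $H_Vf\le f$ for every nearly Borel $V$. Nonnegative constants, $u_C$ and $h_C$ are superharmonic by the strong Markov property. Sums, positive multiples and minima of superharmonic functions are superharmonic.

**Lemma 4.** *Let $V\in\mathcal B$, and let $f\in\mathcal A$ be superharmonic with $0\le f\le1$. Assume that $V$ is sparse or that $f$ is path-càdlàg. For $\varepsilon=1/n$, there are subsets $C_0,\dots,C_{n-1}\in\mathcal B$ of $V$ such that $w=\varepsilon\sum_kh_{C_k}$ satisfies*
$$f\le w\le f+2\varepsilon\ \text{ on }V,\qquad H_Vf\le w\le H_Vf+2\varepsilon\ \text{ on }E.$$

*Proof.* Start with $s_0=1-f$. Given $s_k\in\mathcal A$, use (2) to choose $C_k\in\mathcal B$ with
$$V\cap\{s_k\le\varepsilon\}\subseteq C_k\subseteq V\cap\{s_k<2\varepsilon\},$$
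and put
$$s_{k+1}=s_k-\varepsilon(1-h_{C_k})\in\mathcal A.$$
The functions $s_k$ decrease, and $s_n=w-f$.

By induction, each $s_k$ is nonnegative on $V$. Indeed, on $C_k$ the update changes nothing. On $V\setminus C_k$ it subtracts at most $\varepsilon$ from a number greater than $\varepsilon$. Hence $w\ge f$ on $V$.

On $C=\bigcup_kC_k$ we have $s_n<2\varepsilon$. Lemma 3, applied to $C$, now gives
$$w\le H_C(f+2\varepsilon)\le f+2\varepsilon$$
everywhere. This proves the first pair of inequalities. Lemma 3, applied to $V$, gives the second. ∎

Let $K=[0,1]^{\mathcal B}$, with a compatible metric $d$. Define
$$\rho=(u_C)_{C\in\mathcal B}:E\to K,\qquad\Sigma=\sigma(\rho)\subseteq\sigma(\mathcal B).$$
By (P2), $\rho(X_t)$ is almost surely càdlàg.

**Proposition 5.** *$U$ preserves $b\Sigma$.*

*Proof.* Let $\mathcal S\subseteq C(K)$ be the smallest convex cone that contains $1$ and the coordinates and is closed under minima. Then $\mathcal S-\mathcal S$ is a vector lattice that contains the constants and separates points. It is dense in $C(K)$ by Stone–Weierstrass. In particular, $g\circ\rho\in\mathcal A$ for all $g\in C(K)$.

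We first show:
$$\text{for }V\in\mathcal B\text{ and }f\in b\Sigma,\quad H_Vf\text{ agrees outside }V\text{ with a member of }b\Sigma.\tag{3}$$
If $f=g\circ\rho$ with $g\in\mathcal S$, then $f$ is superharmonic and path-càdlàg. After rescaling, Lemma 4 applies. Outside $V$, its approximants equal $\varepsilon\sum_ku_{C_k}\in b\Sigma$, which proves (3) for this $f$. The functions satisfying (3) form a vector space closed under bounded pointwise limits. So (3) extends to continuous $g$, and then to all bounded Borel $g$.

Fix $\varepsilon>0$. Partition $K$ into finitely many nonempty Borel cells $K_i$ of diameter less than $\varepsilon$. By (2), choose $V_i\in\mathcal B$ with
$$\{d(\rho,K_i)\ge2\varepsilon\}\subseteq V_i\subseteq\{d(\rho,K_i)>\varepsilon\}.$$
Let $\sigma=\tau_{V_i}$ when $\rho(X_0)\in K_i$, and put $Qf(x)=\mathbb E^x[e^{-\sigma}f(X_\sigma)]$. Since $\rho^{-1}(K_i)$ is disjoint from $V_i$, (3) shows that $Q$ preserves $b\Sigma$.

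Define $\sigma_0=0$ and $\sigma_{n+1}=\sigma_n+\sigma\circ\theta_{\sigma_n}$. By right-continuity, the values of $\rho(X)$ at consecutive finite times $\sigma_n$ are at least $\varepsilon$ apart. The existence of left limits therefore forces $\sigma_n\to\infty$. On $[\sigma_n,\sigma_{n+1})$, the path $\rho(X)$ stays within $3\varepsilon$ of $\rho(X_{\sigma_n})$.

For $f=g\circ\rho$ with $g$ continuous, the strong Markov property gives
$$\mathbb E^x\sum_n\int_{\sigma_n}^{\sigma_{n+1}}e^{-t}f(X_{\sigma_n})\,dt=\sum_nQ^n\big((1-Q1)f\big)(x).$$
The right side is $\Sigma$-measurable. The left side tends to $Uf(x)$ as $\varepsilon\to0$, because $g$ is uniformly continuous. A monotone class argument finishes the proof. ∎

**Proposition 6.** *If $D\in\mathcal B$ is sparse, then $G_D$ preserves $b\sigma(\mathcal B)$.*

*Proof.* By Lemma 1, $G_Df$ depends only on $f|_D$, and $G_Dh_C=u_C$ for $C\subseteq D$.

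Let $c$ be a sparseness constant for $D$. Fix $C\in\mathcal B$ with $C\subseteq D$, and put $f=\min(h_C,c)$. Lemma 4 approximates $f$ uniformly on $D$ by sums $\varepsilon\sum_kh_{C_k}$ with $C_k\subseteq D$. Hence $G_Df$ is a uniform limit of sums $\varepsilon\sum_ku_{C_k}$, and belongs to $\mathcal A$.

On $D\setminus C$ we have $h_C=u_C\le u_D\le c$. Therefore
$$1_C=\frac{h_C-f}{1-c}\quad\text{on }D,$$
and so $G_D1_C\in\mathcal A$. For general $C\in\mathcal B$, use $G_D1_C=G_D1_{C\cap D}$. Conclude by the monotone class theorem. ∎

Let $N$ be the union of all sparse sets in $\mathcal B$. Call a set *resolved* if it agrees outside $N$ with a set in $\Sigma$. The resolved sets form a σ-algebra. Write $x\equiv_{\mathcal B}y$ if $\mathcal B$ does not separate $x$ from $y$.

**Proposition 7.** *Suppose every member of $\mathcal B$ is resolved. If $x\equiv_{\mathcal B}y$, there is a coupling of $\mathbb P^x$ and $\mathbb P^y$ with $X_t\equiv_{\mathcal B}Y_t$ for all $t\ge0$ almost surely.*

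*Proof.* Every $f\in b\sigma(\mathcal B)$ agrees outside $N$ with some $f'\in b\Sigma$. By Lemma 1, the process visits $N$ only countably often, so $Uf=Uf'$. Proposition 5 shows that $U$ preserves $b\sigma(\mathcal B)$.

Together with Proposition 6, this lets us apply Lemma 2 to $\Lambda=\sigma(\mathcal B)$. Take $\mathcal H=\{1_C:C\in\mathcal B\}$, and let $\mathcal D$ consist of the sparse members of $\mathcal B$.

In the resulting coupling, $X_t\equiv_{\mathcal B}Y_t$ for almost all $t$. Thus $\rho(X_t)=\rho(Y_t)$ for almost all $t$, and by right-continuity for all $t$.

Fix $t>0$. If neither $X_t$ nor $Y_t$ lies in $N$, then $X_t\equiv_{\mathcal B}Y_t$ because all members of $\mathcal B$ are resolved. Otherwise, say $X_t\in D\in\mathcal D$. For any $C\in\mathcal B$ containing $X_t$, the set $C\cap D$ is in $\mathcal D$, so it contains $Y_t$. As $\mathcal B$ is closed under complements, again $X_t\equiv_{\mathcal B}Y_t$. The case $t=0$ is the hypothesis. ∎

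The following inclusion will show that sets are resolved:
$$C\setminus C^r\subseteq N\qquad(C\in\mathcal B).\tag{4}$$
To prove it, take $x\in C$ and $c$ with $u_C(x)<c<1$. By (2), there is $B\in\mathcal B$ with $x\in B\subseteq\{u_C<c\}$. Since $u_{B\cap C}\le u_C$, the set $B\cap C$ is sparse and contains $x$.

## 5. Proof of Theorem A

Let $R$ be a bisimulation and $C$ an $R$-closed nearly Borel set. The events $\{T_C\le t\}$ are $R$-closed, so $T_C$ has the same law from related states. Hence condition 1 implies condition 3. By induction on formulas, it also implies condition 2 for both logics. The same induction shows that condition 3 implies condition 2 for the discounted logic. Condition 4 implies condition 1 by taking $t=0$.

Fix either modality. We will construct a reachability algebra $\mathcal B$ that contains the labels and consists of definable, resolved sets. Proposition 7 and the coupling criterion then give
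$$\equiv_{\mathcal B}\ \subseteq\ \sim\ \subseteq\ \text{logical equivalence}\ \subseteq\ \equiv_{\mathcal B}.$$
So these relations coincide, and Proposition 7 also supplies condition 4.

**Step 1: derivatives of a label.** For a label $A$, define $F_0=M_0=E$ and
$$F_{\xi+1}=F_\xi\cap(F_\xi\cap A)^r\cap(F_\xi\setminus A)^r,$$
$$M_{\xi+1}=\overline{M_\xi\cap A}\cap\overline{M_\xi\setminus A}.$$
Take intersections at countable limit ordinals. Right-continuity of paths gives $C^r\subseteq\overline C$. By induction, $F_\xi\subseteq M_\xi$.

The closed sets $M_\xi$ decrease, so they stabilize at a countable ordinal $\eta$. Both $M_\eta\cap A$ and $M_\eta\setminus A$ are then dense $G_\delta$ subsets of $M_\eta$. Baire's theorem forces $M_\eta=\varnothing$. Hence $F_\eta=\varnothing$.

If $A$ is constructible, we can take $\eta$ finite. To see this, write $A$ as a Boolean combination of closed sets $L_1,\dots,L_m$, and let $r(x)$ count those containing $x$. We claim that $M_k\subseteq\{r\ge k\}$.

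Assume this for $k$, and let $x\in M_k$ have $r(x)=k$. A point close to $x$ belongs to no $L_i$ that omits $x$. If it also lies in $M_k$, it must belong to exactly the same $L_i$ as $x$. Thus membership in $A$ is constant near $x$ in $M_k$, so $x\notin M_{k+1}$. This proves the claim, and $M_{m+1}=\varnothing$.

**Step 2: the algebra.** The operation $C\mapsto C^r$ is expressed by $\Diamond^0_1$ and also by $\Diamond_1$. So every $F_\xi$, $\xi\le\eta$, is definable, and finitary formulas suffice when $\eta$ is finite.

Let $\mathcal B$ be the smallest Boolean algebra that contains the labels and all their sets $F_\xi$ and is closed under the chosen modality. It is countable and consists of definable sets. For constructible labels, all its members have finitary definitions.

We check that $\mathcal B$ is a reachability algebra. For the discounted modality this is immediate. For the time-bounded modality, $\mathbb P^{\cdot}(T_C\le t)\in\mathcal A$ for rational $t$, and
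$$u_C(x)=\int_0^\infty e^{-t}\,\mathbb P^x(T_C\le t)\,dt.$$
The probabilities are monotone in $t$ and bounded by $1$. Thus finite Riemann sums over rational times approximate this integral uniformly in $x$.

**Step 3: all sets are resolved.** As a Boolean algebra, $\mathcal B$ is generated by the sets $F_\xi$, the labels, and the sets obtained by applying a modality. We treat these in turn.

Each $F_\xi$ belongs to $\Sigma$, by induction, because $C^r\in\Sigma$ for $C\in\mathcal B$.

For a label $A$, take $x\notin N$. There is a unique $\xi<\eta$ with $x\in F_\xi\setminus F_{\xi+1}$. If $x\in A$, then (4) gives $x\in(F_\xi\cap A)^r$. If $x\notin A$, then (4) gives $x\in(F_\xi\setminus A)^r$, and $x\notin F_{\xi+1}$ forces $x\notin(F_\xi\cap A)^r$. Consequently $A$ agrees outside $N$ with
$$\bigcup_{\xi<\eta}(F_\xi\setminus F_{\xi+1})\cap(F_\xi\cap A)^r\in\Sigma.$$

The sets $\Diamond_pC$ already belong to $\Sigma$. Finally, let $W=\Diamond^t_pC$. This is the inverse image, under the map in (1), of the weakly closed set
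$$\{\mu:\mu([e^{-t},1])\ge p\}.$$
Right-continuity in (1) gives $W^r\subseteq W$. By (4), $W$ agrees outside $N$ with $W^r\in\Sigma$. ∎

## 6. Proof of Theorem B

Theorem A and (P1) show that condition 1 implies the other two.

Conversely, suppose $A$ is not $\mathbf\Delta^0_2$. Complementing the label changes neither bisimilarity nor logical equivalence, so assume that $A$ is not $F_\sigma$. By Hurewicz's theorem [Ke, 21.18], there is a Cantor set $L\subseteq E$ in which $L\setminus A$ is countable and dense.

Let $e:[0,1)\to2^{\mathbb N}$ give the binary expansion that does not end in all ones. The image of the rationals is countable and dense. Any two countable dense subsets of Cantor sets correspond under some homeomorphism. Hence there is a homeomorphism $\psi:2^{\mathbb N}\to L$ such that $j=\psi\circ e$ satisfies
$$j(a)\notin A\iff a\in\mathbb Q.$$

Define a deterministic process by $X_t=j(a+t\bmod1)$ when $X_0=j(a)$. Make all other states absorbing. Its paths are càdlàg, its kernel is Borel, and determinism gives the strong Markov property.

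We have
$$j(a)\sim j(b)\iff a-b\in\mathbb Q.$$
Indeed, rational difference, extended by equality on the other states, is a bisimulation by the coupling criterion. If $a-b$ is irrational, the two paths have different labels at time $1-a$.

From every state $j(a)$, both $A$ and its complement have hitting time zero. By induction, the truth of any infinitary formula at $j(a)$ depends only on whether $a$ is rational. So condition 2 fails.

A universally measurable $\sim$-closed set pulls back under $j$ to a Lebesgue measurable set invariant under rational rotations. Such a set is null or conull. Countably many of them therefore leave a conull set of points unseparated. Since classes of rational difference are countable, condition 3 fails too. ∎

The same argument applies to uniform rotation of the circle with its rational points labelled. So the obstruction already occurs for a Feller–Dynkin process with one $F_\sigma$ label.

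## 7. Proofs of Theorem C and Corollary D

A graded coalgebra of the type used in [DFR] amounts to a measurable space $W$, a sub-Markov semigroup $\gamma_t$ on $W$, and a subprobability kernel $\ell$ from $W$ to $O\times W$. Here $O$ is the observation space. For a process, $\gamma_t=P_t$ and $\ell(x)=\delta_{(\mathrm{obs}(x),x)}$, where $\mathrm{obs}$ records the labels. Homomorphisms are measurable maps commuting with these kernels. States $x,y$ are behaviourally equivalent if $g(x)=h(y)$ for two homomorphisms into a common coalgebra.

**Proof of Theorem C.** Every bisimulation is a temporal equivalence. A temporal equivalence $R$ preserves the formulas in condition 4, by induction. The kernels and observations also descend to $E/R$ with its quotient σ-algebra, which gives condition 3.

For the converses, call a σ-algebra $\Lambda$ of Borel sets *stable* if it contains the labels and $P_t$ preserves $b\Lambda$ for rational $t$. We first show that conditions 3 and 4 each provide a stable σ-algebra that does not separate $x$ from $y$.

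For condition 4, the truth sets form a π-system. They generate a stable σ-algebra by the π–λ theorem.

For condition 3, put
$$\Lambda=\{g^{-1}C:\ C\subseteq W\text{ measurable},\ g^{-1}C=h^{-1}C\}.$$
This σ-algebra does not separate $x$ from $y$. If a measurable real function $k$ satisfies $k\circ g=k\circ h$, then $k\circ g$ is $\Lambda$-measurable. Applying this to $k(z)=\ell(z)(O'\times W)$, for measurable $O'\subseteq O$, shows that $\Lambda$ contains the labels. Applying it to $k(z)=\gamma_t(z,C)$, where $g^{-1}C=h^{-1}C$, proves stability. If the coalgebra is formed without the cemetery, as in [DFR], adjoin $\{\partial\}$ to $\Lambda$.

It remains to show that states not separated by a stable $\Lambda$ are bisimilar.

Let $F$ be one of the closed sets in the definition of thickness. Since $X_{T_F}\in F$ when $T_F$ is finite, the strong Markov property gives $T_F=T_{\operatorname{int}F}$ almost surely. By right-continuity,
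$$T_F=\inf\{q\in\mathbb Q_{>0}:X_q\in F\}\quad\text{almost surely}.$$
Stability and a monotone class argument show that $u_F$ is $\Lambda$-measurable. Moreover, $F=\{u_F=1\}$.

Start with the constant $1$, these functions $u_F$, and the path-càdlàg generators in the definition of thickness, rescaled into $[0,1]$. Close this family under products and $U$ to obtain a countable family $\mathcal H$.

Every member of $\mathcal H$ is path-càdlàg by (P2). Every member is also $\Lambda$-measurable, by induction: for $f\in\mathcal H$, the function $t\mapsto P_tf(x)$ is right-continuous, so $Uf$ is a pointwise limit of Riemann sums over rational times.

By the functional monotone class theorem, $U$ preserves $b\sigma(\mathcal H)$. Apply Lemma 2 to $\sigma(\mathcal H)$ with $\mathcal D=\varnothing$. Any two states that agree on $\mathcal H$ can be coupled to agree on $\mathcal H$ at almost all times, hence at all times by right-continuity. The labels belong to $\sigma(\mathcal H)$. Thus agreement on $\mathcal H$ is a bisimulation, and it relates $x$ and $y$. ∎

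**Proof of Corollary D.** Fix $0<c<1$. The pseudometrics are $\bar\delta=\sup_n\delta_n$ and $\bar d=\sup_nd_n$, where $\delta_0(x,y)=d_0(x,y)=|\mathrm{obs}(x)-\mathrm{obs}(y)|$ and
$$\delta_{n+1}(x,y)=\sup_t\,c^t\inf_\pi\int\delta_n\,d\pi,\qquad d_{n+1}(x,y)=\inf_\Pi\,\mathbb E_\Pi\Big[\sup_t c^td_n(X_t,Y_t)\Big].$$
Here $\pi$ ranges over couplings of $P_t(x,\cdot)$ and $P_t(y,\cdot)$, and $\Pi$ over couplings of $\mathbb P^x$ and $\mathbb P^y$. Induction gives $\bar\delta\le\bar d$.

By Theorem A(4) and induction, every $d_n$ vanishes on bisimilar pairs.

Conversely, $\bar\delta$ is a lower semicontinuous pseudometric and a fixed point of its defining operation [CCP25, §3]. Optimal couplings exist for such a cost. So if $\bar\delta(x,y)=0$, then for each $t$ the two kernels have a coupling concentrated on $\{\bar\delta=0\}$. This zero set is therefore a temporal equivalence, and Theorem C applies. ∎

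## 8. The role of completion

Define *raw bisimulations* by testing only events in $\mathcal F^0$, as in the literal definition of [CCP19]. Every bisimulation is a raw bisimulation.

**Proposition 8.** *Raw bisimilarity equals $\sim$ in each of these cases:*

1. *The labels are thick.*
2. *The labels are $\mathbf\Delta^0_2$, the bounded 1-excessive functions are Borel, and Hunt's hypothesis holds: for Borel $C$, the set $C\setminus C^r$ is almost surely never visited at a positive time.*

Brownian motion in every dimension satisfies the process hypotheses in case 2 [BG].

*Proof.* A raw bisimulation $R$ is a temporal equivalence, so case 1 follows from Theorem C.

For case 2, call a set *good* if it has the form
$$C=\{z:(z,g(z))\in S\},$$
subject to two conditions:

- $g:E\to[0,1]^{\mathbb N}$ is Borel, path-càdlàg and constant on $R$-classes;
- $S\subseteq E\times[0,1]^{\mathbb N}$ is $\mathbf\Delta^0_2$, and its sections in $E$ are $R$-closed.

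Good sets form an algebra of $R$-closed Borel sets containing the labels.

We will show that $u_C$ is constant on $R$-classes whenever $C$ is good. It can then be used as a coordinate of $g$. Hence every countable intersection of sets $\{u_C\ge p\}$ with $C$ good is good. By induction, this includes the sets $F_\xi$ of Section 5. The algebra $\mathcal B$ for the discounted logic therefore consists of good sets, which gives $R\subseteq{\equiv_{\mathcal B}}={\sim}$.

Fix a good set $C$, states $xRy$, and $t>0$. Let $v(\omega)$ be the càdlàg path agreeing with $g\circ\omega$ at rational times, or the zero path if there is none. This is a Borel function of $\omega$. Put
$$J(\omega)=\{s\in(0,t):(\omega_s,v_s(\omega))\in S\}.$$
Pointwise $R$-related paths have the same $J$. Almost surely, $J\ne\varnothing$ exactly when $T_C<t$.

Write $S=\bigcup_nS_n$ with $S_n$ closed. Let $J_n(\omega)$ consist of the times in $[0,t]$ at which $(\omega,v(\omega))$ or its left limit belongs to $S_n$. This is a compact set depending in a Borel way on $\omega$. The sets $J$ and $\bigcup_nJ_n$ differ by a countable set.

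*Almost surely, $J$ is empty or uncountable.* Let $C_n=\{z:(z,g(z))\in S_n\}$. Its visit times are almost surely closed under decreasing limits. For rational $q>0$, each finite time $\sigma_q=q+T_{C_n}\circ\theta_q$ is therefore a visit. By Hunt's hypothesis and (P3), it is a strictly decreasing limit of visits, and hence of other times $\sigma_{q'}$.

If $C_n$ is visited in $(0,t)$, the times $\sigma_q<t$ thus have a nonempty perfect closure. All but countably many points of this closure are decreasing limits of visits, and so are visits themselves.

*Uncountability is detected by an $R$-closed Borel event.* Whenever $J$ is uncountable, some $J_n$ contains the image of a continuous injection $\phi:2^{\mathbb N}\to[0,t]$. The Jankov–von Neumann theorem [Ke, 18.1] selects such an injection universally measurably. By tightness, the selection lies $(\mathbb P^x+\mathbb P^y)$-almost everywhere in a σ-compact family $\Phi$ of injections.

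Enlarge $\Phi$ to be closed under restriction to basic clopen sets, each identified with $2^{\mathbb N}$. It remains σ-compact. Hence
$$B=\{\omega:\operatorname{im}\phi\subseteq J_n(\omega)\text{ for some }\phi\in\Phi\text{ and some }n\}$$
is Borel. By Baire's theorem, $\omega\in B$ exactly when $\operatorname{im}\phi\setminus J(\omega)$ is countable for some $\phi\in\Phi$. So $B$ depends only on $J$ and is $R$-closed.

Under both $\mathbb P^x$ and $\mathbb P^y$, the event $B$ agrees almost surely with $\{T_C<t\}$. Thus $T_C$ has the same law from $x$ and $y$. ∎

In general, completion is necessary for any reachability logic to be sound.

**Proposition 9.** *There is a Feller–Dynkin process with one closed label and two raw-bisimilar states such that one reaches the label almost surely and the other never does.*

*Proof.* Take $E=\{*\}\sqcup[0,1]$ with label $\{0\}$. From $*$, jump to $0$ at rate one. On $[0,1]$, move right at unit speed and stop at $1$. We show that the partition into $\{0\}$ and its complement is a raw bisimulation $R$. It relates $*$ and $1$.

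Membership in an $R$-closed set $B\in\mathcal F^0$ depends only on the zero set of the path. From $(0,1]$, this set is empty. From $*$, it is a singleton at an exponential time. After complementing $B$ if necessary, assume that it contains no path with empty zero set. We must show $\mathbb P^*(B)=0$.

Otherwise there is an increasing continuous injection $\phi:2^{\mathbb N}\to(0,\infty)$, for the lexicographic order, such that every path with zero set $\{\phi(z)\}$ lies in $B$.

Encode a sequence $s$ of natural numbers by $\hat s=1^{s_0}01^{s_1}0\cdots$, padded with ones if $s$ is finite. For a tree $\mathsf T$ on $\mathbb N$, put
$$\omega_{\mathsf T}(t)=\min\Big(1,\ \inf\{\phi(\hat s)-t:\ s\in\mathsf T,\ \phi(\hat s)>t\}\Big).$$
This path is càdlàg and depends in a Borel way on $\mathsf T$. Its zeros are the strictly decreasing limits of points $\phi(\hat s)$ with $s\in\mathsf T$.

A binary sequence ending in all ones is never a strictly decreasing limit. Every other binary sequence is $\hat b$ for some $b\in\mathbb N^{\mathbb N}$, and is such a limit of codes from $\mathsf T$ exactly when $b$ is a branch of $\mathsf T$. So the zeros of $\omega_{\mathsf T}$ are precisely the points $\phi(\hat b)$ for infinite branches $b$.

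The Borel set $\{\mathsf T:\omega_{\mathsf T}\in B\}$ therefore contains every tree with exactly one infinite branch and no tree without an infinite branch. This contradicts Becker's theorem that these two classes cannot be separated by a Borel set [Ke, 35.2]. ∎

The idea of using this inseparability to hide a random singleton comes from [SSSW].
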